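\documentclass[aps,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\stmt}[1]{\par\medskip\noindent{\bf #1}\ }
\newcommand{\prf}[1]{\par\smallskip\noindent{\it #1.}\ }
\newcommand{\eop}{\hfill$\Box$\par\medskip}

\begin{document}

\title{Mode reduced turbulence:\\ Which scaling exponents survive}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Navier-Stokes turbulence on reduced wavevector sets is studied
analytically. Modes are removed at random with odds $|k|^\sigma$, which
includes fractal ($\sigma=3-D>0$) and homogeneous ($\sigma=0$)
decimation. The spatial scaling exponents $\zeta_p$, $p\ge1$, which such
a set can carry are determined completely. Besides the conditions valid
without reduction, it is necessary and sufficient that
$\zeta_p+(2-p)\zeta_p'\ge2\zeta_1+\sigma$ wherever $\zeta_p<p\zeta_1$.
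For any $D<3$ the exponents are therefore linear or have a kink, and the
relative exponents $\rho_{p,q}$ of the She-Leveque and log normal models
are excluded, unless the whole box fluctuates intermittently in time.
For $D<3$ the dissipation cannot concentrate on a fractal. If $D>3/2$ and
the modes of a shell share its energy, a nonvanishing energy flux
requires $\zeta_2+\zeta_4\le D-1$, and this bound is sharp.
\end{abstract}

\maketitle

The number of Fourier modes in a resolved turbulent flow grows like a high
power of the Reynolds number, and it is an old question how many of them
can be spared. One way to ask it is to keep the Navier-Stokes equations
but to solve them on a subset $\Lambda$ of the wavevectors. This subset
may scale geometrically, as in the reduced wavevector set approximation
(REWA) \cite{egg91}. It may also be drawn at random, with a fractal
dimension $D<3$ \cite{fri12,lan15} or with constant density \cite{buz16}.

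What the reduction does to intermittency is so far known from
simulations. Grossmann, Lohse, and Reeh \cite{glr96} interpolated between
REWA and full resolution at $Re_\lambda\sim100$. They concluded that the
corrections $\delta\zeta_p=\zeta_p-p\zeta_3/3$ to the structure function
exponents are set by the resolution at the scale considered, rather than
by that of the viscous subrange (VSR). They also found the ratios
$\rho_{p,q}=\delta\zeta_p/\delta\zeta_q$ \cite{ben95} to be the same for
all degrees of reduction. Lanotte et al.\ \cite{lan15} saw intermittency
drop steeply already at $D\approx2.98$, and for smaller $D$ a spectrum
shallower than $k^{-5/3}$. Kankaria et al.\ \cite{kan26} recently reported
exponents approaching the K41 values $p/3$, and a dissipation which
decreases with the Reynolds number. On the rigorous side, blowup has been
studied on a special set \cite{mil23}, and the possible exponents have
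been described when no modes are removed \cite{jaf00}. We know of no
theorem which links the exponents to the degree of reduction.

In this letter we derive that link. The main result, Theorem 1, lists all
spatial exponents which are possible at a given degree of random
reduction. Theorem 2 locates the dissipation, and Theorem 3 gives the
counterpart of Onsager's exponent $1/3$. The underlying inequalities hold
for all fields on $\Lambda$ at once, with constants independent of the
viscosity. They thus apply to every solution at every Reynolds number, and
no closure is involved.

We first fix the setting. The box has period $2\pi$, $\int$ is the
normalized space average, and $\|\cdot\|_p$ is the corresponding norm. For
a set $\Lambda=-\Lambda$ of nonzero integer wavevectors, let $P$ project
on the divergence free fields with spectrum in $\Lambda$. The reduced
dynamics with large scale force $F$ is
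\begin{equation}
\partial_tu+P(u\cdot\nabla u)=\nu\Delta u+F,\qquad u=Pu .
\label{ns}
\end{equation}
We call any real $u=Pu$ a field on $\Lambda$. Brackets $\la\cdot\ra$
denote the mean over an arbitrary ensemble of such fields. This may be the
time average along a solution, a limit of such averages for $\nu\to0$, or
a single snapshot. With $\oint$ the average over unit vectors $e$, put
\begin{equation}
s_p(r)^p=\int\!\!\oint\big|e\cdot[u(x+re)-u(x)]\big|^p,\qquad
\la s_p^p\ra=r^{\zeta_p+o(1)},\qquad \la s_1^p\ra=r^{\tau_p+o(1)}
\label{def}
\end{equation}
for $r\to0$. Whenever we speak of exponents, we assume that they exist and
that $\la\|u\|_p^p\ra<\infty$ for all $p\ge1$, and that $0<\zeta_1<1$. By
H\"older's inequality $\zeta_p$ is concave and
$\zeta_p\le\tau_p\le p\zeta_1$. Being nonnegative, it is nondecreasing, so
$0<\zeta_p<p$. The difference $\tau_p-\zeta_p$ measures intermittency in
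space, and $p\zeta_1-\tau_p$ measures that of the whole box in time. We
call an ensemble {\it self-averaging} if $\tau_p=p\zeta_1$. A snapshot
always is.

It is convenient to work with octaves. Take a smooth radial function
$0\le\phi\le1$ which equals 1 for $|k|\le1$ and 0 for $|k|\ge6/5$. For
$N=1,2,4,\dots$ let $u_{\le N}$ have the coefficients $\phi(k/N)\hat u_k$,
and let $u_N=u_{\le N}-u_{\le N/2}$. The spectrum of $u_N$ lies in
$W_N=\{N/2<|k|\le2N\}$. Then
\begin{equation}
\|u_N\|_p\lesssim s_p(r)\quad\Big(\frac1{4N}\le r\le\frac1N\Big),\qquad
s_p(r)\lesssim\sum_N\min(1,Nr)\|u_N\|_p .
\label{lp}
\end{equation}
Here and below, the constants in $\lesssim$ and $\asymp$ may depend on
fixed parameters and on the realization of $\Lambda$, but not on the field
or the scale. The second bound is the triangle inequality. For the first,
note that $\oint e\,e\cdot[u(x+re)-u(x)]$ has norm at most $s_p(r)$ and
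coefficients $-m(|k|r)\hat u_k$, where
$m(s)=\frac14\int_{-1}^1(1-\mu^2)(1-\cos s\mu)\,d\mu>0$. Division by $m$
on an octave is a convolution with a kernel of bounded $L^1$ norm. The
same argument covers any other smooth band pass filter. From (\ref{lp})
and $0<\zeta_p<p$ we get
\begin{equation}
\la\|u_N\|_p^p\ra\le N^{-\zeta_p+o(1)},\qquad
\la\|u_N\|_1^p\ra\le N^{-\tau_p+o(1)},\qquad
\la\|u_N\|_p^p\ra\le N^{-b+o(1)}\ \Rightarrow\ \zeta_p\ge b .
\label{rule}
\end{equation}

The sets of ref.\ \cite{glr96}, which consist of the $2^lk$ with
$|k|\le k_B$ and $l\ge0$, can be treated by the classical argument for
lacunary series \cite{rud60}. Each $W_N$ contains $O(k_B^3)$ of their
modes. Hence $\|u_N\|_\infty\lesssim k_B^3\|u_N\|_1$, and
$\zeta_p=\tau_p$ for all $p$. Likewise
$\|g_N\|_\infty\lesssim k_B^{3/2}\|g_N\|_2$ for $g=\partial_1u_1$. The
Littlewood-Paley inequality $\|g\|_p^2\lesssim\sum_N\|g_N\|_p^2$, $p\ge2$,
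then bounds the spatial flatness by $O(k_B^3)$ and the skewness by
$O(k_B^{3/2})$ at all Reynolds numbers. The asymptotic scaling corrections
of REWA are thus purely temporal. Counting modes gives no such conclusion
when a sizeable part of them is kept, and we turn to this case.

Let $\theta_k=\theta_{-k}$ be 1 if $k$ is kept and 0 otherwise. Different
pairs $\pm k$ are independent, and $\theta_k=1$ with probability $h_k$.
The degree of reduction is the exponent $\sigma$ in
\begin{equation}
\frac{1-h_k}{h_k}\asymp|k|^\sigma\quad\mbox{for large }|k|,
\qquad-3<\sigma<3 .
\end{equation}
For $\sigma<0$ a vanishing fraction of the modes is removed. The value
$\sigma=0$ covers homogeneous decimation, however slight, and $\sigma>0$
is fractal decimation. For $\sigma\ge0$ we write $D=3-\sigma$. A prime
denotes the right derivative.

\stmt{Theorem 1.}{\it For almost every $\Lambda$ the following holds.

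(a) If $\sigma\ge0$, every ensemble has $\zeta_p=\tau_p$ for
$1\le p\le6/D$.

(b) Every self-averaging ensemble satisfies
\begin{equation}
\zeta_p+(2-p)\zeta_p'\ \ge\ 2\zeta_1+\sigma
\qquad\mbox{whenever}\quad\zeta_p<p\zeta_1 .
\label{main}
\end{equation}

(c) A function $\zeta_p$, $p\ge1$, with $0<\zeta_1<1$ gives the exponents
of some single field on $\Lambda$ if and only if it is concave and
nondecreasing, obeys $\zeta_p\le p\zeta_1$ and $\zeta_p-p\zeta_p'\le3$ for
$p>1$, and satisfies (\ref{main}).}
\medskip

Apart from (\ref{main}), the conditions in (c) also hold without
reduction. For $\sigma\le0$, (\ref{main}) is equivalent to
$2\zeta_1-\zeta_2\le|\sigma|$. For $\sigma>0$, suppose that $\zeta_p$
leaves the line $p\zeta_1$ at the order $p_*$. Then $p_*>2$ by (a), and
the limit $p\downarrow p_*$ in (\ref{main}) gives
\begin{equation}
\zeta_1-\zeta'_{p_*}\ge\frac{3-D}{p_*-2}.
\end{equation}
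The slope must jump. {\it For any $D<3$, a differentiable $\zeta_p$ of a
self-averaging ensemble is linear at all orders.}

The proof starts from a form of the uniform uncertainty principle of
Cand\`es and Tao and of Rudelson and Vershynin \cite{can06}. We need it for
nonuniform $h_k$ and include the argument, which follows the multilevel
use of Maurey's sampling method by Bourgain and by Haviv and Regev
\cite{hav15}. Those papers have better powers of the logarithm; for recent
work see ref.\ \cite{bur26}.

\stmt{Lemma 1.}{\it Let the $h_k$ be arbitrary and $\delta>0$. Almost
surely there is a $C$ such that, for all $W=\{K_0<|k|\le K\}$ with
integers $0\le K_0<K$, $K\ge2$, and all $g\in L^1$,
\begin{equation}
\sum_W\theta_k|\hat g_k|^2\le(1+\delta)\sum_Wh_k|\hat g_k|^2
+C\ell\,\|g\|_1^2,\qquad\ell=\ln^3K .
\label{uup}
\end{equation}
The same holds with $\theta$ and $h$ exchanged.}

\prf{Proof} It suffices to take $g$ scalar with $\|g\|_1=1$. Put
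$t_j=(1+\delta)^{-j}$ and $A_j=\{k\in W:|\hat g_k|>t_j\}$. Let
$J\lesssim\ln K$ be the first index with $t_J\le K^{-2}$. Fix
$1\le j\le J+1$ and $\eta=\delta t_j/2$.

If $x$ is drawn with density $|g|$, then $\hat g_k$ is the mean of
$\exp(i\arg g(x)-ik\cdot x)$. By Hoeffding's inequality and a union bound,
there are $O(\eta^{-2}\ln K)$ points whose empirical mean is within
$\eta/2$ of $\hat g_k$ for all $k\in W$. Rounding points and phases to a
mesh of order $\eta/K$ costs another $\eta/2$. We obtain $z_k$ with
$|z_k-\hat g_k|\le\eta$, where $z$ belongs to a fixed list of
$\exp[O(t_j^{-2}\ln^2K)]$ vectors. The set $B=\{k\in W:|z_k|>t_j+\eta\}$
satisfies $A_{j-1}\subset B\subset A_j$.

Write $\theta(B)$ and $h(B)$ for the sums over $B$. As $\theta(B)$ is a sum
of independent variables in $[0,2]$, Chernoff's bound gives
$\theta(B)\le(1+\delta)h(B)+y$ and $h(B)\le(1+\delta)\theta(B)+y$, except
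with probability $2e^{-c(\delta)y}$. Choose $y=y_j=Ct_j^{-2}\ln^2K$ with
$C$ large. Then both hold for all listed $B$ and all $j$, except with
probability $K^{-4}$. In particular
$\theta(A_j)\le(1+\delta)h(A_{j+1})+y_{j+1}$ for every $g$. With
$d_j=t_{j-1}^2-t_j^2$ and $0\le s\le1$ we have
\[
s^2\le t_J^2+\sum_{j=1}^Jd_j1_{s>t_j},\qquad
\sum_{j=1}^Jd_j1_{s>t_{j+1}}\le(1+\delta)^4s^2 .
\]
Taking $s=|\hat g_k|$ and summing over $k$ gives
\[
\sum_W\theta_k|\hat g_k|^2\le|W|K^{-4}
+(1+\delta)^5\sum_Wh_k|\hat g_k|^2+O(J\ln^2K).
\]
This is (\ref{uup}) after renaming $\delta$. The exchanged bound follows
in the same way. By the Borel-Cantelli lemma only finitely many pairs
$(K_0,K)$ fail, and for these we enlarge $C$.\eop

Let $f$ have its spectrum in $\Lambda\cap W$, and let $h_W=\max_Wh_k$. For
every region $E$, of relative volume $|E|$,
\begin{align}
(1-h_W)\|f\|_2^2&\le C\ell\,\|f\|_1^2,\label{kashin}\\
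\int_E|f|^2&\le\big[(1+\delta)h_W+C\ell|E|\big]\|f\|_2^2 .\label{conc}
\end{align}
The first bound is the exchanged form of (\ref{uup}) for the removed
modes, i.e., for $1-\theta$ and $1-h$, with $g=f$. Bounds of this type are
known from refs.\ \cite{gue08}. For the second take $g=f1_E$. Then
$\|g\|_2^2=\int f\cdot g\le\|f\|_2(\sum_W\theta_k|\hat g_k|^2)^{1/2}$, and
we insert (\ref{uup}) and $\|g\|_1^2\le|E|\|g\|_2^2$.

Now choose $\delta=1$ and $E=\{|f|>U\}$ with $U^2=2C\ell\|f\|_2^2$. Since
$U^2|E|\le\int_E|f|^2$, the last term of (\ref{conc}) can be absorbed on
the left, and
\begin{equation}
\int_{|f|>U}|f|^2\le4h_W\|f\|_2^2 .
\label{tail}
\end{equation}
Strong events can therefore hold only a fraction $O(h_W)$ of the energy.
This is the origin of the kink.

\prf{Proof of Theorem 1} We take $f=u_N$ and $W=W_N$ with $N$ large.

(a) Here $1-h_W\gtrsim1$, so (\ref{kashin}) gives
$\|f\|_2^2\lesssim\ell\|f\|_1^2$. By Chernoff's bound almost surely
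$\theta(W_N)\lesssim N^D$, whence $\|f\|_\infty\lesssim N^{D/2}\|f\|_2$.
For $p\ge2$, (\ref{tail}) yields
\[
\|f\|_p^p\le U^p+4h_W\|f\|_\infty^{p-2}\|f\|_2^2
\lesssim(\ell^{p/2}+N^{pD/2-3})\|f\|_2^p .
\]
Thus $\|f\|_p\le N^{o(1)}\|f\|_1$ for $1\le p\le6/D$, and (\ref{rule})
gives $\zeta_p\ge\tau_p$. The order $6/D$ is that of Bourgain's theorem on
$\Lambda(p)$ sets \cite{bou89}.

(b) For $\sigma\le0$ we have $1-h_W\gtrsim N^\sigma$. So (\ref{kashin})
and (\ref{rule}) give $\zeta_2\ge\tau_2+\sigma=2\zeta_1+\sigma$, and every
tangent of a concave function lies above it at $p=2$. For $\sigma>0$ only
$p>2$ matters, by (a). Let $q>p$ and $\gamma=(q-p)/(q-2)$. On $\{|f|>U\}$
we interpolate between the orders 2 and $q$ and use (\ref{tail}):
\[
\|f\|_p^p\lesssim\ell^p\|f\|_1^p
+\big(N^{-\sigma}\ell\|f\|_1^2\big)^\gamma\big(\|f\|_q^q\big)^{1-\gamma}.
\]
Averaging with H\"older's inequality and using (\ref{rule}), we find for
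every ensemble
\begin{equation}
\zeta_p\ge\min\{\tau_p,\ \gamma(\tau_2+\sigma)+(1-\gamma)\zeta_q\}.
\end{equation}
If the ensemble is self-averaging and $\zeta_p<p\zeta_1$, the second entry
applies. It reads
$\zeta_p-(p-2)(\zeta_q-\zeta_p)/(q-p)\ge2\zeta_1+\sigma$, and
$q\downarrow p$ gives (\ref{main}).

(c) For a single field, Bernstein's inequality
$\|f\|_q\lesssim N^{3/p-3/q}\|f\|_p$, $q>p$, and (\ref{rule}) show that
$(\zeta_p-3)/p$ is nondecreasing. Hence $\zeta_p-p\zeta_p'\le3$, and all
conditions are necessary.

For the converse let $N=4^j$ be large and $n=N^3$. Let $Q$ be the cube of
wavevectors with $N\le k_1,k_2,k_3<2N$, and let $x_1,\dots,x_n$ be the grid
of mesh $2\pi/N$. The variables $\theta_k/h_k-1$, $k\in Q$, are independent
and centered. They have variance $\asymp N^\sigma$ and size
$\lesssim1+N^\sigma$. Since $|\sigma|<3$, Bernstein's tail bound and the
Borel-Cantelli lemma give, almost surely,
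\begin{equation}
R(x)=\sum_Q\Big(\frac{\theta_k}{h_k}-1\Big)e^{ik\cdot x},\qquad
\max_i|R(x_i)|\lesssim(nN^\sigma\ln N)^{1/2}.
\label{salem}
\end{equation}
In particular $|R(0)|<n$, so $Q$ contains some $k_*\in\Lambda$. Nothing
else about $\Lambda$ will be used, so one null set serves for all
functions $\zeta_p$.

Let $I=\{p:\zeta_p<p\zeta_1\}$. For $p\in I$ write the tangent at $p$ as
$q\mapsto\alpha_pq+c_p$. The hypotheses give $0\le\alpha_p<\zeta_1$,
$0\le c_p\le3$, $\alpha_pq+c_p\ge\zeta_q$, and
$2\alpha_p+c_p\ge2\zeta_1+\sigma$. Define
\[
g_i=\sup\{N^{-\alpha_p}:\ p\in I,\ i\le N^{3-c_p}\},\qquad i=1,\dots,n,
\]
with $g_i=0$ if there is no such $p$. Then
$g_i^q\le(n/i)\sup_IN^{-\alpha_pq-c_p}$, and so
\begin{equation}
\frac1n\sum_ig_i^q\lesssim N^{-\zeta_q}\ln N,\qquad
\frac1n\sum_ig_i^2\lesssim N^{-2\zeta_1-\sigma}\ln N .
\label{prof}
\end{equation}
Put $v(x_i)=\pm g_i$, with discrete Fourier coefficients $\hat v_k$,
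$k\in Q$, and
\[
\psi(x)=\sum_Q\frac{\theta_k}{h_k}\hat v_ke^{ik\cdot x}
+N^{-\zeta_1}e^{i\vartheta+ik_*\cdot x},
\]
where $\vartheta$ is the phase of $\hat v_{k_*}$. The spectrum of $\psi$
lies in $\Lambda\cap Q$, and $\|\psi\|_1\ge|\hat\psi_{k_*}|\ge
N^{-\zeta_1}$. On the grid the sum over $Q$ equals
$v(x)+n^{-1}\sum_iR(x-x_i)v(x_i)$. By Hoeffding's inequality,
(\ref{salem}), and the second bound in (\ref{prof}), the signs can be
chosen such that
\[
\max_i|\psi(x_i)-v(x_i)|\lesssim N^{-\zeta_1}\ln^{3/2}N .
\]
The grid mean of $|\psi|^p$ is therefore at most $N^{-\zeta_p+o(1)}$. For
$p\in I$ it is also $\gtrsim N^{-\zeta_p}$, because at least
$N^{3-c_p}/2$ points have $|v|\ge N^{-\alpha_p}$, which far exceeds the
error. For $p\notin I$ we use the lower bound on $\|\psi\|_1$. Grid and
continuum norms of a polynomial with spectrum in $Q$ agree up to a factor
$O(\ln^3N)$ \cite{zyg}. Hence $\|\psi\|_p^p=N^{-\zeta_p+o(1)}$ for all
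$p\ge1$.

Finally, let $u$ be the sum over $N$ of
${\rm Re}\sum_Q\hat\psi_k\,(1,-k_1/k_2,0)\,e^{ik\cdot x}$. This is a field
on $\Lambda$. The multiplier $k_1/k_2$ is smooth near $Q$, so each term has
norm $\lesssim\|\psi\|_p$. A smooth filter around $Q$, applied to the first
component, returns $\psi/2$. The two bounds (\ref{lp}) now give
$s_p(r)^p=r^{\zeta_p+o(1)}$.\eop

The estimates (\ref{kashin})--(\ref{tail}) for an octave involve only the
$h_k$ of that octave. They remain true if all modes of the VSR are
restored, as in the control run of ref.\ \cite{glr96}. No resolution of the
VSR can lift these limits on the spatial intermittency of a reduced octave.

We next compare with the She-Leveque (SL) model \cite{she94},
\[
\zeta_p=\frac p3-C_0\Big[\frac p3(1-\beta^3)-(1-\beta^p)\Big],
\qquad0<\beta<1,\quad C_0\ge0,
\]
for which $2\zeta_1-\zeta_2=C_0(1-\beta)^2$. Under self-averaging, Theorem 1
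requires
\begin{equation}
C_0(1-\beta)^2\le\max(-\sigma,0).
\end{equation}
So $C_0=0$ as soon as a fixed fraction of the modes is removed. The
original values $C_0=2$, $\beta^3=2/3$ are realized by a field on $\Lambda$
exactly if $\sigma\le-2(1-\beta)^2\approx-0.032$. The parameter $C_0$ is
usually read as the codimension of the dissipative structures. On these we
can make a direct statement, which does not need self-averaging.

\stmt{Theorem 2.}{\it Let $\sigma\ge0$. For almost every $\Lambda$, take any
sequence of ensembles with cutoffs $|k|\le K$ and Taylor lengths
$\lambda=(\la\|u\|_2^2\ra/\la\|\nabla u\|_2^2\ra)^{1/2}\to0$. Let $E$ be a
region, which may depend on $u$, with $|E|\le V$ and $V\ln^3K\to0$. Then}
\begin{equation}
\limsup\frac{\la\int_E|\nabla u|^2\ra}{\la\|\nabla u\|_2^2\ra}
\le\limsup_{|k|\to\infty}h_k .
\end{equation}

\prf{Proof} Split $\nabla u$ at a fixed $K_0$. The low part has norm at most
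$K_0\|u\|_2$, and (\ref{conc}) applies to the high part. The square root of
the ratio is thus at most
$K_0\lambda+[(1+\delta)\sup_{|k|>K_0}h_k+CV\ln^3K]^{1/2}$. Take the limit,
and then let $K_0\to\infty$ and $\delta\to0$.\eop

If $K$ grows and $V$ decays like a power of the Reynolds number, as for
sheets, filaments, or any fractal, the hypothesis on $V$ is met. For $D<3$
such regions carry a vanishing share of the dissipation. At constant
density $h$ they carry at most the share $h$.

Theorem 1 also limits the universality of the $\rho_{p,q}$. For
$\sigma\ge0$ and self-averaging ensembles it gives
$\delta\zeta_2=2\delta\zeta_1$. Either $\delta\zeta_1=\delta\zeta_2=0$, or
\begin{equation}
\rho_{2,1}=2 .
\end{equation}
The log normal model has $\rho_{2,1}=1$, and the SL model has
$\rho_{2,1}=(1+2\beta)/(2+\beta)<1$. More generally, suppose that the
reduced $\delta\zeta_p$ are a multiple of those of some strictly concave
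law, which is what universality of all $\rho_{p,q}$ would mean. Then the
multiple is zero. This does not conflict with the value of $\rho_{6,4}$
measured in ref.\ \cite{glr96} at finite Reynolds number. It shows that
such universality cannot extend to the asymptotic spatial statistics of
reduced flows in general.

So far only the constraint $u=Pu$ has been used. We now add the energy
balance of (\ref{ns}). In a stationary state with input rate $\epsilon$,
and for $N$ above the forcing range,
\begin{equation}
\epsilon=\Pi_N+\nu\la\|\nabla u_{\le N}\|_2^2\ra,\qquad
\Pi_N=\Big\la\int u_{\le N}\cdot(u\cdot\nabla u)_{\le N}\Big\ra .
\label{bal}
\end{equation}
The projection has dropped out, so the Onsager bound
\cite{eyi94,cet94} still applies: a nonvanishing flux $\Pi_N$ needs
$\zeta_3\le1$. On a fractal set the flux is depleted further, provided it
is not carried by a few exceptional modes. We call an ensemble
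{\it equidistributed} if
\[
\la\max_{W_N}|\hat u_k|^2\ra\le N^{-D-\zeta_2+o(1)} .
\]
This holds if the modes of an octave have comparable variances and
uniformly bounded normalized moments of each order.

\stmt{Theorem 3.}{\it Let $\sigma\ge0$ and $D>3/2$. For almost every
$\Lambda$ the following holds.

(a) Let $0<a,b<1$. If for all octaves $M$
\[
\la\|u_M\|_4^4\ra^{1/4}\le AM^{-a},\qquad
\la\max_{W_M}|\hat u_k|^2\ra^{1/2}\le AM^{3/2-D-b},
\]
then $|\Pi_N|\lesssim A^3N^{1-2a-b}\ln^2(2N)$. In particular, an
equidistributed ensemble has $\Pi_N\to0$ unless
\begin{equation}
\zeta_2+\zeta_4\le D-1 .
\label{ons}
\end{equation}

(b) There is an equidistributed ensemble with $\zeta_p=p(D-1)/6$ and
$\Pi_N\asymp1$ for all large $N=4^j$.}
\medskip

The gain over the usual estimate comes from the following bound on triad
sums.

\stmt{Lemma 2.}{\it Let $\sigma\ge0$ and $D>3/2$. Almost surely, for all
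octaves $M$, all real $f_1,f_2$ with spectrum in
$\Lambda\cap\{|k|\le2M\}$, and all real $f_3$ with spectrum in
$\Lambda\cap W_M$,}
\[
\Big|\int f_1f_2f_3\Big|\lesssim M^{D-3/2}\ln^2(2M)\,
\|f_1\|_4\|f_2\|_4\max_k|\hat f_{3,k}| .
\]

\prf{Proof} Normalize $\max|\hat f_{3,k}|=1$. Give each pair $\pm k$ one of
three colors, uniformly and independently, with mean ${\rm E}_c$. Let
$f^{(i)}$ be the part of $f$ with color $i$. A triad from three different
pairs gets the colors $(1,2,3)$ with probability $1/27$. In any other triad
two wavevectors are equal, and by the Cauchy-Schwarz inequality these triads
contribute at most $3\|f_1\|_2\|f_2\|_2$. Put $g=f_1^{(1)}f_2^{(2)}$ and
$G_k=|{\rm Re}\,\hat g_k|+|{\rm Im}\,\hat g_k|$. Let $H$ contain one member
of each pair of color 3 in $W_M$. Then
\begin{equation}
\Big|\int f_1f_2f_3\Big|\lesssim{\rm E}_c\sum_Hh_kG_k
+(1+{\rm E}_cZ)\|f_1\|_2\|f_2\|_2,\qquad
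Z=\sup\sum_H(\theta_k-h_k)G_k ,
\label{col}
\end{equation}
where the supremum is over all admissible $f_1,f_2$ of $L^2$ norm at most 1.

By the Cauchy-Schwarz inequality,
$\sum_Hh_kG_k\lesssim M^{D-3/2}\|f_1^{(1)}\|_4\|f_2^{(2)}\|_4$. At each
point $f^{(i)}-f/3$ is a sum of independent centered terms with fourth
moment $\lesssim\|f\|_2^4$. Hence
${\rm E}_c\|f^{(i)}\|_4^4\lesssim\|f\|_4^4$, and the first term of
(\ref{col}) has the required size.

To bound $Z$, fix the coloring and the $\theta$ of colors 1 and 2. This
fixes the class of functions $g$, while the $\theta_k$, $k\in H$, remain
independent. Let $\xi_k$ be random signs. We symmetrize and use the
contraction principle,
${\rm E}\sup_t|\sum\xi_k|t_k||\le2{\rm E}\sup_t|\sum\xi_kt_k|$
\cite{led91}, for the real and the imaginary parts. This gives
\[
{\rm E}Z\lesssim{\rm E}\sup\Big|\sum_H\xi_k\theta_k\hat g_k\Big|
\le{\rm E}\Big\|\sum_H\xi_k\theta_kX_k\Big\| .
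\]
Here $X_k$ is the matrix whose rows $k'$ and columns $k''$ are the kept
modes of colors 1 and 2 in the ball of radius $2M$. Its entry is 1 if
$k'+k''=k$ and 0 otherwise. For $d_1\times d_2$ matrices $Y_k$ one has
${\rm E}\|\sum\xi_kY_k\|\le[2v\ln(d_1+d_2)]^{1/2}$, where $v$ is the larger
of $\|\sum Y_kY_k^T\|$ and $\|\sum Y_k^TY_k\|$ \cite{tro15}. Each $X_k$ has
at most one nonzero entry per row and column. So for $Y_k=\theta_kX_k$, $v$
is the largest row or column sum of $\sum\theta_kX_k$. There are $O(M^3)$
such sums, each a sum of independent $\theta_k$ with mean
$\lesssim M^{D-3}(d_1+d_2)$. Chernoff's bound gives
${\rm E}v\lesssim M^{D-3}(d_1+d_2)+\ln(2M)$.

We now average over the remaining $\theta$, for which
${\rm E}(d_1+d_2)\lesssim M^D$, and over the colors. As $D>3/2$, the result
is ${\rm E}\,{\rm E}_cZ\lesssim M^{D-3/2}\ln^{1/2}(2M)$. By Markov's
inequality, ${\rm E}_cZ$ exceeds $M^{D-3/2}\ln^2(2M)$ with probability
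$\lesssim\ln^{-3/2}(2M)$. This is summable over the octaves, and the
Borel-Cantelli lemma completes the proof.\eop

\prf{Proof of Theorem 3} (a) Let $\Phi_N$ be the kernel of the filter
$\phi(k/N)$, and $z(x)=u(x-y)-u(x-y')$. The commutator identity of ref.\
\cite{cet94} can be written as
\[
\Pi_N=-\frac12\iint dy\,dy'\,\Phi_N(y)\Phi_N(y')
\Big\la\int z_iz_j\,\partial_j(u_{\le N})_i\Big\ra .
\]
With $w=1+N|y-y'|$, consider the three functions $z_i/w$, $z_j/w$, and
$\partial_j(u_{\le N})_i/N$. Each such $f$ has its spectrum in $\Lambda$ and
satisfies
\[
\|f_M\|_4\lesssim\min(1,M/N)\|u_M\|_4,\qquad
\max|\hat f_{M,k}|\lesssim\min(1,M/N)\max_{W_M}|\hat u_k| .
\]
Summing the first bound gives
$\la\|f_{\le M}\|_4^4\ra^{1/4}\lesssim AN^{-a}$ for every $M$. Telescoping
in $M$ writes the product of the three functions as a sum of terms with one
factor $f_M$ and two factors $f_{\le M}$ or $f_{\le M/2}$. By Lemma 2 and
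H\"older's inequality, the mean of its integral is
\[
\lesssim A^3N^{-2a}\sum_M\min(1,M/N)M^{-b}\ln^2(2M)
\lesssim A^3N^{-2a-b}\ln^2(2N).
\]
Since $\iint|\Phi_N(y)\Phi_N(y')|w^2\lesssim1$, the bound on $\Pi_N$
follows. For an equidistributed ensemble any $a<\zeta_4/4$ and
$b<\min\{1,(\zeta_2+\sigma)/2\}$ are allowed. If (\ref{ons}) fails, they
can be chosen with $2a+b>1$.

(b) In the spirit of Eyink's example \cite{eyi94}, we arrange triads at
each large scale $N=4^j$. Let $Q'$ and $Q''$ be balls of radius $cN$ around
$N(\frac45,0,0)$ and $N(\frac35,\frac35,0)$, and let $Q=Q'+Q''$. For small
$c$ the filter $\phi(k/N)$ is 1 on $Q'$ and $Q''$ and 0 on $Q$. For
$k\in Q$, count the pairs of kept modes $k'\in Q'$, $k''\in Q''$ with
$k'+k''=k$. Almost surely, by Chernoff's bound, this number is
$\lesssim N^{2D-3}$ throughout $Q$, and $\asymp N^{2D-3}$ within $cN$ of its
center. Also each of these balls contains $\asymp N^D$ kept modes. There
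are thus $\asymp N^{3D-3}$ kept triads.

Put $\alpha=(D-1)/6$ and $U=N^{-D/2-\alpha}$. On the kept modes of $Q'$ and
$Q''$ set $\hat u_k=Uz_ke_k$, with independent uniform phase factors $z_k$.
The vector $e_k$ is the unit vector normal to $k$ which is closest to
$(0,0,1)$ in $Q'$ and to $(1,-1,0)$ in $Q''$. At $k\in Q$ these modes
produce the transverse nonlinear term
\[
B_k=iU^2\sum_{k'+k''=k}z_{k'}z_{k''}\,b_{k'k''},
\]
where $b_{k'k''}$ is the part of
$(e_{k'}\cdot k'')e_{k''}+(e_{k''}\cdot k')e_{k'}$ normal to $k$. At the
centers $b=(0,0,\frac45N/\sqrt2)$, so $|b|\asymp N$ for small $c$. On
$\Lambda\cap Q$ set $\hat u_k=-U^{-1}N^{1/2-D}B_k$. Add the complex
conjugates, and take the scales independent.

Khintchine's inequality, applied to the two groups of phases in turn, gives
$\la|\hat u_k|^p\ra\lesssim U^p$ and
$\la\|u_M\|_p^p\ra\lesssim M^{-p\alpha}$ for all $p$. The modes in $Q'$
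give $\|u_N\|_2\gtrsim N^{-\alpha}$. By (\ref{lp}) and H\"older's
inequality, $\zeta_p=p\alpha$. The ensemble is equidistributed, since
$\la\max|\hat u_k|^2\ra\le(\sum_k\la|\hat u_k|^p\ra)^{2/p}\lesssim
N^{6/p}U^2$ for every $p\ge2$.

The law of $u$ is invariant under a common phase rotation in any one $Q'$
or $Q''$, together with the same rotation in $Q$. So only triads
$(Q',Q'',-Q)$ of a single scale, and their conjugates, have a nonzero mean.
Each triad conserves energy, and only those of scale $N$ straddle the
filter. Therefore
\[
\Pi_N=2U^{-1}N^{1/2-D}\sum_{k\in\Lambda\cap Q}\la|B_k|^2\ra
\asymp U^3N^{5/2-D}N^{3D-3}=1 .
\]
\eop

Without intermittency, Onsager's exponent $1/3$ is thus replaced by
$(D-1)/6$. For $3/2<D\le5/2$, Theorems 1 and 3 together leave no room for a
growing flatness. {\it Every self-averaging, equidistributed ensemble with
nonvanishing flux then has}
\begin{equation}
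\zeta_4=2\zeta_2,\qquad\zeta_2\le(D-1)/3 .
\end{equation}
Indeed $\zeta_2=2\zeta_1$. If $\zeta_4<4\zeta_1$, then (\ref{main}) gives
$\zeta_4\ge2\zeta_1+\sigma$, hence $2\zeta_1>\sigma$. It follows that
$\zeta_2+\zeta_4>3\sigma\ge2-\sigma$, contrary to (\ref{ons}).

These results fit the simulations. For a nonintermittent, equidistributed
cascade, the spectrum must be shallower than $k^{-5/3}$ by at least
$(3-D)/3$. Lanotte et al.\ \cite{lan15} observe a constant flux with the
larger shift $3-D$. Suppose instead that the hypotheses of Theorem 3(a)
hold uniformly in $\nu$ with the K41 values $a=1/3$ and $b=1/3+\sigma/2$,
for $5/3<D<3$. Then (\ref{bal}) gives
$\epsilon\lesssim N^{-\sigma/2}\ln^2(2N)+\nu N^{4/3}$, so $\epsilon$
vanishes at least like $\nu^{3\sigma/(8+3\sigma)}$, up to logarithms. This
is the trend reported by Kankaria et al.\ \cite{kan26}, although our bound
does not explain their data for homogeneous decimation.

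The theorems do not say which admissible exponents the dynamics selects. The
fields in Theorems 1(c) and 3(b) are possible initial conditions, but we do
not claim that they are stationary states. Temporal intermittency is left
free. The bounds also contain logarithms, and near $D=3$ they become
effective only at very large Reynolds numbers. They do not account for the
speed with which intermittency disappears in present simulations.

In summary, the local density of modes decides which spatial intermittency
is possible, and (\ref{main}) is the exact condition. The SL law tolerates
the random removal of a slowly vanishing fraction of the modes, but not of a
fixed fraction. On a fractal set every smooth nonlinear law is excluded,
unless the whole box is intermittent in time. For $3/2<D<3$ the K41 law is
excluded as well in an equidistributed cascade, since it cannot carry the
energy flux.

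\end{document}
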